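\documentclass[a4paper,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ip}{Inverse Problem}

\begin{document}

\begin{center}
{\large\bf A short proof of uniqueness in partial inverse problems\\ for Sturm-Liouville operators on trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Bondarenko and Shieh proved that $b-1$ spectra determine the Sturm-Liouville potential on a tree with $b$ boundary vertices, provided that the potential is given on one edge. We present a short self-contained proof, which covers boundary and internal edges at once. We also obtain a closed formula for the main step of the reconstruction.

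\vspace{1cm}

{\large\bf 1. Introduction}

\medskip

The subject of this paper is the recovery of the potential of a Sturm-Liouville operator on a compact tree from spectral data. The basic uniqueness theorems for trees are due to Belishev \cite{Bel04}, Brown and Weikard \cite{BW05} and Yurko \cite{Yur05}; see also \cite{AK08} and the survey \cite{Yur15}. In particular, Yurko showed that $b$ spectra, or $b-1$ Weyl functions, suffice for a tree with $b$ boundary vertices.

In partial inverse problems, which go back to Hochstadt and Lieberman \cite{HL78}, a part of the potential is given and less spectral information is used. Star-shaped graphs were treated in \cite{Yang10}, and trees with a known subtree in \cite{Bond19}. Bondarenko and Shieh \cite{BS17} found that the potential on a single edge can replace one of Yurko's spectra. The substantial case is that of an internal edge. There they split the tree into five subtrees, express three characteristic functions as $6\times 6$ determinants, and eliminate unknowns to reach a quadratic equation. They then show, by explicit factorizations and an induction over trees, that its leading coefficient and its discriminant do not vanish identically. The rest is supplied by Yurko's results. We are not aware of another proof of their theorem.

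Here we compare two potentials with the same data. Each edge carries two Weyl functions, one for each direction, and we consider the edges where one of them differs for the two potentials. Such edges can only form a path between the two boundary vertices at which no data are given. This path contains the known edge. On that edge, each of the two differences of Weyl functions is a small multiple of the other, so both vanish. The argument needs no elimination, no nondegeneracy lemma and no successive cutting of the tree, and it quotes no theorem of inverse spectral theory.

The analytic tools are not new, although we prove them for completeness. Lemma~\ref{lem:weyl} is the usual recursion for Weyl functions on a tree, and Lemma~\ref{lem:spec} is the usual passage from spectra to Weyl functions (cf. \cite{Yur05, Yur15}). Lemma~\ref{lem:edge}(a) is known from \cite{Yur05, BW05}, and our proof of it is Bennewitz's argument \cite{Ben01}. The Wronskian identity in Lemma~\ref{lem:edge}(b) expresses the easy half of Simon's local Borg-Marchenko theorem \cite{Sim99}. Our contribution is the way these facts are combined in the proof of Theorem~\ref{thm:main}.

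{\it Section~2} fixes the notation and lists the classical facts we use. In {\it Section~3}, we state three lemmas, deduce the theorem from them, and add a reconstruction procedure. The lemmas are proved in {\it Section~4}. {\it Section~5} contains an example and a remark on several known edges.

\bigskip

{\large\bf 2. Inverse problems on a tree}

\medskip

Let $G$ be a compact metric tree with edges $e_j$ of lengths $T_j>0$, $j=\overline{1,m}$. As in \cite{BS17}, no vertex has degree~$2$. The vertices of degree~$1$ form the {\it boundary} $\partial G$, and the others are {\it internal}. The edge at a boundary vertex $v_k$ is denoted by $e_k$. We study the equations
\begin{equation} \label{eqv}
-y_j''+q_j y_j=\la y_j, \quad j=\overline{1,m},
\end{equation}
where the potentials $q_j\in L(0,T_j)$ may be complex-valued, and $y_j$, $y_j'$ are absolutely continuous. The {\it matching conditions} at an internal vertex require that $y$ be continuous there and that its derivatives along the incident edges, taken away from the vertex, sum to zero.

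Let $L_0$ be the problem for \eqref{eqv} with the matching conditions and with $y=0$ on $\partial G$. For $v_k\in\partial G$, the problem $L_k$ is obtained by replacing $y(v_k)=0$ with $y'(v_k)=0$. For $\la$ outside the spectrum of $L_0$, let $\Psi_k$ be the solution that equals $1$ at $v_k$ and satisfies all the other conditions of $L_0$. The {\it Weyl function} at $v_k$ is $M_k(\la)=\Psi_k'(v_k)$.

For an ordered pair $(u,v)$ of adjacent vertices, we parametrize the edge $[u,v]$ by the distance $x\in[0,T]$ from $u$. Let $C=C_{uv}(x,\la)$ and $S=S_{uv}(x,\la)$ solve \eqref{eqv} on this edge with
$$
C(0)=S'(0)=1, \quad C'(0)=S(0)=0, \quad \text{so that} \quad CS'-C'S=1.
$$
We usually omit the argument $\la$. Put $\la=-\ka^2$, $\mathrm{Re}\,\ka\ge 0$, and
$$
\Gamma=\{\la\in i\mathbb R\colon |\la|\ge R\},
$$
where $R$ is a large constant. On $\Gamma$ we have $\mathrm{Re}\,\ka=|\ka|/\sqrt 2$. The notation $f\sim g$ means that $f/g\to 1$ as $|\la|\to\infty$, $\la\in\Gamma$. We use three classical facts.

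\smallskip

(A) For fixed $x\in(0,T]$, the functions $C$, $C'$, $S$, $S'$ are entire in $\la$ of order at most $1/2$, and
\begin{equation} \label{CS}
C\sim S'\sim \frac12 e^{\ka x}, \qquad C'\sim\frac{\ka}{2}e^{\ka x}, \qquad S\sim\frac{1}{2\ka}e^{\ka x}.
\end{equation}
This follows from the Volterra equations for $C$ and $S$ (see, e.g., \cite[Section~1.1]{FY01}).

(B) An entire function $F\not\equiv 0$ of order less than $1$ is determined, up to a constant factor, by its zeros and their multiplicities (Hadamard's theorem \cite[Chapter~VIII]{Tit39}).

(C) An entire function of order less than $1$ that is bounded on $i\mathbb R$ is constant (the Phragm\'en-Lindel\"of theorem in two half-planes \cite[Chapter~V]{Tit39} and Liouville's theorem).

\smallskip

Write $y$ on each edge as a linear combination of $C$ and $S$. The conditions of $L_k$ ($k=0$ or $v_k\in\partial G$), listed in the same order for all $k$, become a linear system of size $2m\times 2m$. Its determinant $\Delta_k(\la)$ is the {\it characteristic function}. It is entire of order at most $1/2$, and its zeros are the eigenvalues of $L_k$. As in \cite{Yur05, BS17}, the {\it spectrum} $\Lambda_k$ is the collection of these zeros, counted with multiplicities.

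Yurko's inverse problem is to find $q=[q_j]_{j=1}^m$ from $\Lambda_0$ and the spectra $\Lambda_k$ at all boundary vertices except a fixed one, the {\it root} $v_r$. We do not use his solution in the uniqueness proof.

\bigskip

{\large\bf 3. Partial inverse problems}

\medskip

The following problems were posed in \cite{BS17}.

\begin{ip} \label{ip:b}
Let $v_f\in\partial G$, $f\ne r$. Find $q$ from $q_f$, $\Lambda_0$ and $\Lambda_k$, $v_k\in\partial G\setminus\{v_f,v_r\}$.
\end{ip}

\begin{ip} \label{ip:i}
Let $e_f$ be an edge with two internal ends, and let the boundary vertices $v_{r1}$ and $v_{r2}$ lie on different sides of it. Find $q$ from $q_f$, $\Lambda_0$ and $\Lambda_k$, $v_k\in\partial G\setminus\{v_{r1},v_{r2}\}$.
\end{ip}

In both problems two boundary vertices carry no data, and $e_f$ lies on the path that joins them. This is the only property we need.

For adjacent vertices $u$ and $v$, let the {\it branch} $G_{uv}$ consist of the edge $[u,v]$ and all the edges that can be reached from $v$ without passing through $u$. A {\it solution on $G_{uv}$} is a solution of \eqref{eqv} on these edges that satisfies the conditions of $L_0$ at every vertex of the branch except $u$.

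\begin{lem} \label{lem:weyl}
If $R$ is large enough, then for all $\la\in\Gamma$ and all pairs $(u,v)$ there is a solution $\psi_{uv}$ on $G_{uv}$ with $\psi_{uv}(u)=1$, and every solution $y$ on $G_{uv}$ equals $y(u)\psi_{uv}$. Denote by $\psi_{uv}(x)$ its restriction to $[u,v]$, and put $M_{uv}=\psi_{uv}'(0)$. Then
\begin{equation} \label{asympt}
M_{uv}\sim-\ka, \qquad \psi_{uv}(x)\sim e^{-\ka x} \quad \text{for fixed } x\in[0,T).
\end{equation}
If $v$ is internal, then
\begin{equation} \label{end}
\psi_{uv}'(T)=\psi_{uv}(T)\sum_{w\ne u}M_{vw}, \qquad 0<|\psi_{uv}(T)|<1.
\end{equation}
\end{lem}

Here and below, $w$ runs over neighbours of $v$. Define
$$
W(v)=\sum_{w}M_{vw},
$$
so that the sum in \eqref{end} is $W(v)-M_{vu}$. The branch issuing from a boundary vertex $v_k$ is the whole tree. Hence Lemma~\ref{lem:weyl} shows that $L_0$ has no eigenvalues on $\Gamma$ and that $W(v_k)=M_k$.

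Let $\tilde q$ be a second potential on $G$, and choose $R$ suitable for both potentials. A tilde marks the objects related to $\tilde q$, and $\hat a=a-\tilde a$. Equalities between functions of $\la$ are understood to hold identically on $\Gamma$.

\begin{lem} \label{lem:spec}
If $v_k\in\partial G$, $\Lambda_0=\tilde\Lambda_0$ and $\Lambda_k=\tilde\Lambda_k$, then $M_k=\tilde M_k$.
\end{lem}

\begin{lem} \label{lem:edge}
{\rm (a)} If $\hat M_{uv}=0$, then $q=\tilde q$ a.e. on $[u,v]$.

{\rm (b)} If $q=\tilde q$ a.e. on $[u,v]$, then
\begin{equation} \label{key}
\hat M_{uv}=\eps_{uv}\bigl(\hat W(v)-\hat M_{vu}\bigr), \qquad \eps_{uv}:=\psi_{uv}(T)\tilde\psi_{uv}(T).
\end{equation}
Here $\eps_{uv}=0$ if $v\in\partial G$, and $0<|\eps_{uv}|<1$ otherwise.
\end{lem}

The next theorem contains both parts of \cite[Theorem~2]{BS17} and its version for Weyl functions.

\begin{thm} \label{thm:main}
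Let the edge $e_f$ lie on the path between two boundary vertices $v'$ and $v''$, and let $q_f=\tilde q_f$ a.e. Suppose that $\Lambda_0=\tilde\Lambda_0$ and $\Lambda_k=\tilde\Lambda_k$ for all $v_k\in\partial G\setminus\{v',v''\}$, or only that $M_k=\tilde M_k$ for these $v_k$. Then $q=\tilde q$ a.e. on $G$. In particular, the data of each of Inverse Problems~\ref{ip:b} and~\ref{ip:i} determine $q$ uniquely.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:spec}, $\hat W=0$ on $\partial G\setminus\{v',v''\}$. Call an edge $[u,v]$ {\it good} if $\hat M_{uv}=\hat M_{vu}=0$, and {\it bad} otherwise. By Lemma~\ref{lem:edge}(a), $q=\tilde q$ on every good edge. Then \eqref{key} shows that
\begin{equation} \label{good}
\hat W=0 \quad \text{at every internal vertex that is an end of a good edge.}
\end{equation}
It suffices to prove that there are no bad edges. Assume the contrary, and let $H$ be a connected component of their union. Every edge that meets $H$ without belonging to it is good.

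\smallskip

1. {\it $H$ is the path from $v'$ to $v''$.} Let $u$ have degree $1$ in $H$, and let $[u,v]$ be its edge in $H$. Suppose that $u\notin\{v',v''\}$. Then $\hat W(u)=0$, by hypothesis if $u\in\partial G$ and by \eqref{good} otherwise. All the other edges at $u$ are good, so $\hat M_{uv}=\hat W(u)=0$. Lemma~\ref{lem:edge} now gives $q=\tilde q$ on $[u,v]$ and
$$
\hat M_{vu}=\eps_{vu}\bigl(\hat W(u)-\hat M_{uv}\bigr)=0.
$$
Thus $[u,v]$ is good, which is false. So only $v'$ and $v''$ can have degree $1$ in the tree $H$, and the claim follows. In particular, $e_f$ is bad.

\smallskip

2. {\it The edge $e_f=[u,v]$ is good.} If $v$ is internal, it has degree at least $3$ in $G$ and degree $2$ in $H$, so $\hat W(v)=0$ by \eqref{good}. If $v\in\partial G$, then $\eps_{uv}=0$. The same applies to $u$. Since $q=\tilde q$ on $e_f$, in all cases \eqref{key} yields
$$
\hat M_{uv}=-\eps_{uv}\hat M_{vu}, \qquad \hat M_{vu}=-\eps_{vu}\hat M_{uv}.
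$$
As $|\eps_{uv}\eps_{vu}|<1$, both differences vanish. This contradicts part~1.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}. It shows that the argument also gives a constructive solution. As in \cite{BS17}, we take from \cite{Yur05} the procedure that recovers the potential on a boundary edge of a tree from the Weyl function at its boundary vertex. Applied to $G_{uv}$, it recovers $q$ on $[u,v]$ from $M_{uv}$, which is meromorphic and hence determined by its values on $\Gamma$.

Let $C$, $C'$, $S$, $S'$ now stand for the values of $C_{uv}$, $C'_{uv}$, $S_{uv}$, $S'_{uv}$ at $x=T$. Since $\psi_{uv}=C_{uv}+M_{uv}S_{uv}$, we have
\begin{equation} \label{mob}
M_{uv}=-\frac CS \quad (v\in\partial G), \qquad \frac{C'+M_{uv}S'}{C+M_{uv}S}=W(v)-M_{vu} \quad (v\notin\partial G).
\end{equation}
The quadratic equation of \cite{BS17}, whose root is selected there by its asymptotics, takes a simple form in our variables and leads to the following formula.

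\begin{lem} \label{lem:formula}
If $u$ and $v$ are adjacent internal vertices, then for large $\la\in\Gamma$
\begin{equation} \label{formula}
M_{uv}=-\frac CS+\frac{W(u)}{2}\left(1-\sqrt{1+\frac{4}{S^2\,W(u)W(v)}}\,\right),
\end{equation}
where the square root tends to $1$.
\end{lem}

{\bf Step 1.} For $v_k\in\partial G\setminus\{v',v''\}$, find $W(v_k)=M_k$ as the quotient of the Hadamard products for $\Lambda_k$ and $\Lambda_0$, normalized by $M_k\sim-\ka$ (see Subsection~4.2).

\smallskip

{\bf Step 2.} Suppose that $W(u)$ and all the terms of this sum except $M_{uv}$ are known. Find $M_{uv}$ by subtraction, and recover $q$ on $[u,v]$. Then \eqref{mob} for the pair $(v,u)$ gives $M_{vu}$, and \eqref{mob} for $(u,v)$ gives $W(v)$ if $v$ is internal. Repeat this operation, moving from the vertices of Step~1 towards the path from $v'$ to $v''$. This handles every edge off the path and gives $W$ at all the internal vertices on it.

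\smallskip

{\bf Step 3.} Using $q_f$, find the two Weyl functions of $e_f$, by \eqref{formula} if both of its ends are internal and by \eqref{mob} otherwise.

\smallskip

{\bf Step 4.} Repeat the operation of Step~2 along the path, from $e_f$ towards $v'$ and $v''$.

\bigskip

{\large\bf 4. Proofs}

\medskip

{\bf 4.1. Proof of Lemma~\ref{lem:weyl}.}
We use induction on the number of edges of $G_{uv}$, increasing $R$ finitely many times. Let $d$ be the degree of $v$.

If $d=1$, the solutions on $G_{uv}$ are the multiples of $\vv(x)=\ka S_{vu}(T-x)$.

If $d>1$, then by induction a solution $y$ on $G_{uv}$ equals $y(v)\psi_{vw}$ on each branch $G_{vw}$, $w\ne u$. So the matching conditions at $v$ reduce to one condition on the edge $[u,v]$:
$$
y'(T)=h\,y(T), \qquad h:=\sum_{w\ne u}M_{vw}\sim-(d-1)\ka.
$$
Hence the solutions on $G_{uv}$ are exactly the unique extensions of the multiples of
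$$
\vv(x)=C_{vu}(T-x)-h\,S_{vu}(T-x).
$$

In both cases, \eqref{CS} gives, for fixed $x\in[0,T)$,
$$
\vv(x)\sim\frac d2\,e^{\ka(T-x)}, \qquad \vv'(x)\sim-\ka\,\frac d2\,e^{\ka(T-x)}.
$$
Thus $|\vv(0)|>1$ on $\Gamma$ for large $R$, and $\psi_{uv}(x)=\vv(x)/\vv(0)$ satisfies \eqref{asympt}. For $d>1$ we have $\vv(T)=1$ and $\vv'(T)=h$, which gives \eqref{end}. \qed

\medskip

{\bf 4.2. Proof of Lemma~\ref{lem:spec}.}
The linear systems for $L_0$ and $L_k$ differ only in the row that corresponds to $v_k$. Therefore the system with the condition $y'(v_k)-M_k\,y(v_k)=0$ in this row has the determinant $\Delta_k-M_k\Delta_0$. It has the nontrivial solution $\Psi_k$, so $\Delta_k=M_k\Delta_0$ on $\Gamma$. By Lemma~\ref{lem:weyl}, $\Delta_0\ne0$ on $\Gamma$ and $M_k\sim-\ka$, so neither determinant vanishes identically. The same holds for $\tilde q$. By (B), $M_k=c\tilde M_k$ with a constant $c$, and $c=1$ because $M_k\sim-\ka\sim\tilde M_k$. \qed

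\medskip

{\bf 4.3. Proof of Lemma~\ref{lem:edge}.}
We omit the indices $uv$.

(a) Fix $x\in(0,T)$. Since $\psi=C+MS$ and $\tilde\psi=\tilde C+M\tilde S$ with the same $M$, relations \eqref{CS} and \eqref{asympt} give
$$
C\tilde S-\tilde CS=\psi\tilde S-\tilde\psi S=O(\ka^{-1}), \quad \la\in\Gamma.
$$
The left-hand side is entire of order at most $1/2$. By (C) it is constant, and therefore zero. Now fix $\la$. The functions $S$ and $\tilde S$ have finitely many zeros in $[0,T]$. On each interval free of these zeros, differentiate the identity $C/S=\tilde C/\tilde S$ in $x$ to get $S^{-2}=\tilde S^{-2}$. Hence $\tilde S=\pm S$ there, with a constant sign, and $q-\la=S''/S=\tilde S''/\tilde S=\tilde q-\la$ a.e.

(b) The functions $\psi$ and $\tilde\psi$ solve the same equation on $[u,v]$, so $\psi'\tilde\psi-\psi\tilde\psi'$ does not depend on $x$. At $x=0$ it equals $\hat M_{uv}$. At $x=T$ it equals the right-hand side of \eqref{key}: for internal $v$ this follows from \eqref{end}, and for $v\in\partial G$ both expressions vanish because $\psi(T)=\tilde\psi(T)=0$. The bounds for $\eps_{uv}$ follow from \eqref{end}. \qed

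\medskip

This completes the proof of Theorem~\ref{thm:main}.

\medskip

{\bf 4.4. Proof of Lemma~\ref{lem:formula}.}
Put $X=\psi_{uv}(T)=C+M_{uv}S$ and $Y=\psi_{vu}(T)$. Compare at $x=0$ and $x=T$ the Wronskians of $S_{uv}(x)$ with $S_{vu}(T-x)$, $\psi_{vu}(T-x)$ and $\psi_{uv}(x)$. In view of \eqref{end}, this gives
$$
S_{vu}(T)=S, \qquad Y=S'+M_{vu}S, \qquad 1=X\bigl(S'-S\,(W(v)-M_{vu})\bigr).
$$
Hence $X(Y-S\,W(v))=1$ and, by symmetry, $Y(X-S\,W(u))=1$. It follows that $XW(v)=YW(u)$ and
$$
X^2-S\,W(u)X-W(u)/W(v)=0.
$$
By \eqref{CS} and \eqref{asympt}, $S\,W(u)\to\infty$, while $W(u)/W(v)$ has a finite limit. So one root tends to infinity. Since $|X|<1$, $X$ is the other root, and this is \eqref{formula}. \qed

\bigskip

{\large\bf 5. Example}

\medskip

Take the tree of \cite[Section~5]{BS17}, with the edges of unit length
$$
e_1=[v_1,v_3], \quad e_2=[v_2,v_3], \quad e_3=[v_3,v_6], \quad e_4=[v_4,v_6], \quad e_5=[v_5,v_6].
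$$
The data are $q_3$, $\Lambda_0$, $\Lambda_1$ and $\Lambda_4$. Steps~1 and~2 give $q_1$, $q_4$, $W(v_3)$ and $W(v_6)$, and \eqref{formula} gives $M_{v_3v_6}$. Then
$$
M_{v_3v_2}=W(v_3)-M_{v_3v_1}-M_{v_3v_6}
$$
is the classical Weyl function of the edge $e_2$, and it determines $q_2$. The edge $e_5$ is symmetric to $e_2$.

For $q=0$, write $c=\cosh\ka$ and $s=\sinh\ka$. Then
$$
M_{v_3v_1}=-\frac{\ka c}{s}, \qquad W(v_3)=W(v_6)=-\ka\,\frac{9c^2-1}{3sc}.
$$
The square root in \eqref{formula} equals $(9c^2+1)/(9c^2-1)$. So $M_{v_3v_6}=-\ka(3c^2-1)/(3sc)$ and $M_{v_3v_2}=-\ka c/s$, as expected.

Finally, return to an arbitrary tree. Let the potential be known on a set $F$ of edges, and let $\Lambda_0$ and $\Lambda_k$, $v_k\in\partial G\setminus N$, be given for some $N\subset\partial G$. Then $q$ is uniquely determined under the following sufficient condition. {\it Every subtree $H$ with at least one edge, all of whose vertices of degree $1$ lie in $N$, contains an edge of $F$ each end of which belongs to $\partial G$ or to an edge outside $H$.} Indeed, part~1 of the proof of Theorem~\ref{thm:main} shows that a component of the bad edges is such a subtree, and part~2 shows that the indicated edge is good. If $N$ is a single vertex, there are no such subtrees, and we recover Yurko's uniqueness theorem. For the five-edge tree, the condition holds with $F=\{e_1,e_4\}$ and $N=\{v_1,v_4,v_5\}$. So the two spectra $\Lambda_0$ and $\Lambda_2$ suffice in this case, as observed in \cite{BS17}.

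\begin{thebibliography}{99}

\bibitem{AK08}
S.~Avdonin, P.~Kurasov, Inverse problems for quantum trees, Inverse Probl. Imaging 2 (2008), 1--21.

\bibitem{Bel04}
M.I.~Belishev, Boundary spectral inverse problem on a class of graphs (trees) by the BC method, Inverse Problems 20 (2004), 647--672.

\bibitem{Ben01}
C.~Bennewitz, A proof of the local Borg-Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.

\bibitem{Bond19}
N.P.~Bondarenko, An inverse problem for Sturm-Liouville operators on trees with partial information given on the potentials, Math. Methods Appl. Sci. 42 (2019), 1512--1528.

\bibitem{BS17}
N.~Bondarenko, C.-T.~Shieh, Partial inverse problems for Sturm-Liouville operators on trees, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 917--933; arXiv:1509.01534 (we follow the numbering of the arXiv version).

\bibitem{BW05}
B.M.~Brown, R.~Weikard, A Borg-Levinson theorem for trees, Proc. R. Soc. A 461 (2005), 3231--3243.

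\bibitem{FY01}
G.~Freiling, V.~Yurko, Inverse Sturm-Liouville Problems and Their Applications, Nova Science Publishers, Huntington, NY, 2001.

\bibitem{HL78}
H.~Hochstadt, B.~Lieberman, An inverse Sturm-Liouville problem with mixed given data, SIAM J. Appl. Math. 34 (1978), 676--680.

\bibitem{Sim99}
B.~Simon, A new approach to inverse spectral theory, I. Fundamental formalism, Ann. of Math. 150 (1999), 1029--1057.

\bibitem{Tit39}
E.C.~Titchmarsh, The Theory of Functions, 2nd ed., Oxford University Press, 1939.

\bibitem{Yang10}
C.-F.~Yang, Inverse spectral problems for the Sturm-Liouville operator on a $d$-star graph, J. Math. Anal. Appl. 365 (2010), 742--749.

\bibitem{Yur05}
V.~Yurko, Inverse spectral problems for Sturm-Liouville operators on graphs, Inverse Problems 21 (2005), 1075--1086.

\bibitem{Yur15}
V.~Yurko, Recovering differential operators on spatial networks, arXiv:1510.00329.

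\end{thebibliography}

\end{document}
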